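\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1.00in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{framed}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\congest}{$\mathsf{CONGEST}$\xspace}
\renewcommand{\paragraph}[1]{\par\vspace{0.15cm}\noindent{\bf #1}:}

\begin{document}
\title{Strong-Diameter Network Decomposition via Priced Head Starts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chang and Ghaffari [PODC 2021] proved that a network decomposition with $O(\log n)$ colors and strong diameter $O(\log^2 n)$ can be computed deterministically in polylogarithmically many rounds with small messages. We give a short, self-contained proof of their theorem, with an algorithm that takes $O(\log^6 n)$ rounds.

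The algorithm stores two numbers per cluster center, a head start and a price, and has one growth rule: a center that owns many contested nodes, relative to its price, raises both numbers. It needs no weak-diameter clustering, recursion, or derandomization. It also dispenses with the rehanging of subtrees in the simplest previous construction, due to Rozho\v{n}, Haeupler, and Grunau [SOSA 2023], whose diameter bound is $O(\log^3 n)$.
\end{abstract}

\section{Introduction}
Many deterministic distributed algorithms begin by splitting the network into a few classes of non-adjacent, low-diameter clusters. Chang and Ghaffari~\cite{CG21} were the first to do this in polylogarithmic time with small messages while keeping the short paths of each cluster inside that cluster. This paper proves their main theorem from scratch by analyzing a single local process. The entire proof is in Section~\ref{sec:carving}.

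\subsection{Background: Model and Definitions}
\paragraph{Model} The network is an undirected graph $G=(V,E)$ on $n$ nodes. In the \congest model~\cite{Pel00}, time is divided into synchronous rounds, and in a round $O(\log n)$ bits may cross each edge in each direction. The nodes have distinct identifiers of a known length $b=O(\log n)$. In particular, $n\le 2^b$. They need not know $n$ itself. Logarithms are in base two.

\paragraph{Network Decomposition} A \emph{strong-diameter network decomposition} with $C$ colors and diameter $D$ gives each node one of $C$ colors, so that every connected component of the subgraph induced by a color class has diameter at most $D$. These components are the \emph{clusters}. A \emph{weak-diameter} decomposition only promises that the nodes of a cluster are close to each other in $G$.

\paragraph{Ball Carving} A \emph{strong-diameter ball carving} with parameter $\eps\in(0,1)$ and diameter $D$ deletes at most $\eps n$ nodes, so that every connected component of what is left has diameter at most $D$. Repeated carving with $\eps=1/2$ produces a network decomposition, one color at a time~\cite{LS93}.

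\subsection{State of the Art}
Network decompositions go back to Awerbuch, Goldberg, Luby, and Plotkin~\cite{AGLP89}. With randomness, $O(\log n)$ colors and diameter $O(\log n)$ are achievable in $O(\log^2 n)$ rounds. Linial and Saks~\cite{LS93} showed this for weak diameter. Elkin and Neiman~\cite{EN16} showed it for strong diameter, using the random head starts of Miller, Peng, and Xu~\cite{MPX13}.

The first deterministic construction with polylogarithmic bounds is due to Rozho\v{n} and Ghaffari~\cite{RG20} and has weak diameter $O(\log^3 n)$. Ghaffari, Grunau, and Rozho\v{n}~\cite{GGR21} lowered this to $O(\log^2 n)$. Chang and Ghaffari~\cite{CG21} then reached strong diameter by applying two transformations to the algorithm of~\cite{GGR21}. Their main theorem gives $O(\log n)$ colors with
\begin{itemize}
  \item strong diameter $O(\log^3 n)$ in $O(\log^8 n)$ rounds, and
  \item strong diameter $O(\log^2 n)$ in $O(\log^{11} n)$ rounds.
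\end{itemize}

Two later papers improve on both bounds, and each depends on a substantial subroutine. Rozho\v{n}, Elkin, Grunau, and Haeupler~\cite{REGH22} first run the algorithm of~\cite{GGR21}, and then use its clusters to coordinate the choice of head starts. Ghaffari, Grunau, Haeupler, Ilchi, and Rozho\v{n}~\cite{GGHIR23} derandomize a variant of~\cite{MPX13} through a pairwise-independent analysis. If messages may be arbitrarily long, still better bounds are known~\cite{GG24}.

The simplest strong-diameter construction that we know of is that of Rozho\v{n}, Haeupler, and Grunau~\cite{RHG23}. It is self-contained, but its diameter is $O(\log^3 n)$, so it yields only the first of the two bounds above.

\subsection{Our Contribution}
We obtain both bounds of~\cite[Theorem~1.1]{CG21} from one algorithm.

\begin{theorem}\label{thm:main}
A strong-diameter network decomposition with $O(\log n)$ colors and diameter $O(\log^2 n)$ can be computed deterministically in $O(\log^6 n)$ rounds of the \congest model.
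\end{theorem}

It follows from a carving result, which likewise implies both carving theorems proved in~\cite{CG21}.\footnote{These are Theorems~2.2 and~3.3 there, with $O(\log^7 n/\eps^2)$ and $O(\log^{10} n/\eps^2)$ rounds. The summary in Theorem~1.2 of~\cite{CG21} prints $1/\eps$ in the round bounds, whereas the table and the proofs in that paper have $1/\eps^2$. We compare with the proved bounds. The difference does not affect network decomposition, where $\eps=1/2$.}

\begin{theorem}\label{thm:main2}
For every $\eps\in(0,1)$, a strong-diameter ball carving with diameter $O(\log^2 n/\eps)$ can be computed deterministically in $O(\log^5 n/\eps^2)$ rounds of the \congest model.
\end{theorem}

The contribution is the simplicity of the proof. As Table~\ref{tab:decomposition} shows, faster algorithms are known.

\begin{table}[ht]
\centering
\caption{Deterministic strong-diameter decompositions with $O(\log n)$ colors in \congest}
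\label{tab:decomposition}
\vspace{4pt}
\begin{tabular}{|l|l|l|l|}
\hline
\bf Diameter & \bf Rounds & \bf Subroutine needed & \bf Reference\\ \hline
$O(\log^3 n)$ & $O(\log^8 n)$ & weak-diameter carving & \cite{CG21}\\ \hline
$O(\log^2 n)$ & $O(\log^{11} n)$ & weak-diameter carving & \cite{CG21}\\ \hline
$O(\log^2 n)$ & $O(\log^5 n)$ & weak-diameter carving & \cite{REGH22}\\ \hline
$O(\log n\log\log\log n)$ & $\widetilde O(\log^3 n)$ & local derandomization & \cite{GGHIR23}\\ \hline
$O(\log^3 n)$ & $O(\log^7 n)$ & none & \cite{RHG23}\\ \hline
$O(\log^2 n)$ & $O(\log^6 n)$ & none & Theorem~\ref{thm:main}\\ \hline
\end{tabular}
\end{table}

\subsection{Our Method}
\paragraph{Recap on Earlier Techniques} The algorithm of~\cite{RG20} spends one phase on each identifier bit. The bit makes every cluster red or blue, and the clusters of one color absorb neighboring nodes of the other color until it is cheap to delete the boundary. A cluster that loses nodes may fall apart, and so the diameter is only weak. The remedy in~\cite{RHG23} is to maintain a forest, to move or delete whole subtrees, and to bound the depth of the changing trees by induction. Each phase may add $O(\log^2 n)$ to that depth.

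\paragraph{Our Process} We maintain neither clusters nor trees. Each center $q$ has a head start $h(q)$, and its strength at a node is $h(q)$ minus its distance to that node. A node is \emph{contested} when its strongest red center and its strongest blue center are about equally strong. Deleting the contested nodes separates red from blue, and it spares the shortest path from every other node to its strongest center.

The task is therefore to make the contested nodes few while keeping the head starts small. For this, each center has a \emph{price}. A red center that owns enough contested nodes to pay for a $(1+\delta)$-factor increase of its price makes that increase and adds $2$ to its head start. The nodes that paid are then won by red, so no node pays twice in a phase. All prices are halved between phases, which keeps their sum below $2n$. This one inequality bounds the head starts, the length of a phase, and the number of deleted nodes.

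\paragraph{Sources of the Ideas} The phases and the choice between growing and deleting come from~\cite{RG20}. Head starts come from~\cite{MPX13}, and the observation that a lead persists along a shortest path is used in~\cite{EN16}. Separating red and blue centers by deterministically chosen head starts is the approach of~\cite{REGH22}, where the choice requires global aggregation. Prices are a simplified form of the tokens of~\cite{GGR21}, which also survive the loss of nodes and drop by at most half per identifier bit. What we add is the local rule that ties head starts to prices, together with its analysis. It replaces the global aggregation of~\cite{REGH22}, the levels of~\cite{GGR21}, and the forest of~\cite{RHG23}.

\section{Strong-diameter Ball Carving via Priced Head Starts}
\label{sec:carving}
Theorem~\ref{thm:main2} is the case $b=O(\log n)$ of the following statement.

\begin{theorem}\label{thm:carving}
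Let $G$ be an $n$-node graph with distinct $b$-bit identifiers, and let $\eps\in(0,1)$. There is a deterministic algorithm that, given $b$ and $\eps$, deletes at most $\eps n$ nodes so that every remaining connected component has diameter at most $16b^2/\eps$. It takes $O(b^5/\eps^2)$ rounds and uses $O(b)$-bit messages.
\end{theorem}

\begin{proof}
Set $\delta=\eps/(2b)$ and $K=\lfloor 2b/\delta\rfloor=\lfloor 4b^2/\eps\rfloor$.

\paragraph{Algorithm Outline} Nodes that have not been deleted are \emph{alive}, and $d(u,v)$ denotes distance in the subgraph induced by the nodes currently alive. Some alive nodes are \emph{centers}. A center $q$ has an integer \emph{head start} $h(q)$ and a real \emph{price} $p(q)$. Its \emph{strength} at an alive node $v$ is $h(q)-d(q,v)$. At the beginning, every node $q$ is a center, with $h(q)=0$ and $p(q)=1$. The algorithm runs phases $i=1,\dots,b$ and keeps the following invariant, which clearly holds at the beginning.
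\begin{equation}\label{eq:cover}
\text{For every alive node $v$ there is a center $q$ with $d(q,v)\le h(q)$.}\tag{$*$}
\end{equation}

\paragraph{One Phase} In phase $i$, a center is \emph{red} if the $i$th bit of its identifier is $0$, and \emph{blue} otherwise. For an alive node $v$, let
\[
R(v)=\max_{q\text{ red}}\bigl(h(q)-d(q,v)\bigr),\qquad
B(v)=\max_{q\text{ blue}}\bigl(h(q)-d(q,v)\bigr),
\]
always with respect to the current head starts. A maximum is $-\infty$ if no center of that color is reachable from $v$. By~\eqref{eq:cover}, $\max\{R(v),B(v)\}\ge0$. We say that $v$ is
\[
\begin{array}{ll}
\text{on the \emph{red side}} & \text{if } R(v)-B(v)\ge 2,\\
\text{\emph{contested}} & \text{if } R(v)-B(v)\in\{0,1\},\\
\text{on the \emph{blue side}} & \text{if } R(v)-B(v)\le -1.
\end{array}
\]
If $R(v)$ is finite, as it is for every contested node, the \emph{owner} of $v$ is the red center attaining $R(v)$, with ties going to the larger identifier. The phase is as follows.

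\begin{framed}
\begin{enumerate}
\item Repeat the following \emph{step} $K+1$ times. Simultaneously, every red center $q$ that owns at least $\delta\, p(q)$ contested nodes \emph{grows}:
\[
h(q)\leftarrow h(q)+2,\qquad p(q)\leftarrow(1+\delta)\,p(q).
\]
\item Classify the nodes as above and delete the contested ones. A center remains a center only if it is on the side of its own color. Halve the price of every remaining center.
\end{enumerate}
\end{framed}

\paragraph{Correctness} Growing cannot violate~\eqref{eq:cover}. We first check that the end of a phase does not violate it either, and that it separates the colors.

\begin{claim}\label{cl:cut}
Part~2 of a phase preserves~\eqref{eq:cover}, and no edge joins the red side to the blue side.
\end{claim}

All quantities here are taken just before the deletion. By the triangle inequality, $R(u)\le R(v)+d(u,v)$ and $B(u)\le B(v)+d(u,v)$ for any two connected nodes $u$ and $v$.

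Let $v$ be on the red side, and let $q$ be a red center attaining $R(v)\ge0$. For every node $u$ on a shortest path from $q$ to $v$,
\[
R(u)\ge h(q)-d(q,u)=R(v)+d(u,v),\qquad B(u)\le B(v)+d(u,v).
\]
So red leads at $u$ by at least as much as at $v$, and the whole path is on the red side. Hence the path survives, $q$ remains a center, and $d(q,v)\le h(q)$ still holds. The same argument with the colors exchanged applies to the blue side.

If a node $u$ on the red side had a neighbor $v$ on the blue side, we would get the contradiction $R(u)\ge B(u)+2\ge B(v)+1\ge R(v)+2\ge R(u)+1$.

\begin{claim}\label{cl:price}
The total price of the centers never exceeds $2n$. Each center grows at most $K$ times in the entire algorithm.
\end{claim}

Suppose that the total is at most $n$ when a phase starts, as it is for the first phase. When $q$ grows, its price rises by $\delta\,p(q)$, and we can cover this by charging one unit to each contested node that $q$ owns. For each such node $v$, the value $R(v)$ rises by at least $2$, which puts $v$ on the red side. It stays there for the rest of the phase, since $R$ does not decrease and $B$ does not change during the steps. So each node is charged at most once in the phase, and the total stays at most $2n$. Halving brings it back to at most $n$.

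When a center grows for the $k$th time, its price has been halved at most $b-1$ times. Using $1+\delta\ge2^{\delta}$, which holds for $0\le\delta\le1$, we get
\[
2^{\delta k-(b-1)}\le(1+\delta)^k\,2^{-(b-1)}\le 2n\le2^{b+1}.
\]
Thus $k\le 2b/\delta$, that is, $k\le K$.

\begin{claim}\label{cl:dead}
Each phase deletes at most $\eps n/b$ nodes.
\end{claim}

Suppose that a red center $q$ does not grow in some step, and let $v$ be a contested node that $q$ owns after the step. Before the step, $q$ had the same strength at $v$, and no other red center was stronger at $v$ than it is now. So $q$ already owned $v$, the value $R(v)$ was the same, and $v$ was already contested. Thus $q$ has gained no contested node. Its price is unchanged, so it does not grow in the next step either.

It follows that a center growing in step $K+1$ would have grown in all $K+1$ steps, which Claim~\ref{cl:price} forbids. So no center grows in the last step, and at the end each red center $q$ owns fewer than $\delta\,p(q)$ contested nodes. Summing over $q$, at most $\delta\cdot2n=\eps n/b$ nodes are contested.

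\medskip
We now combine the claims. By Claim~\ref{cl:dead}, at most $\eps n$ nodes are deleted in all. By Claim~\ref{cl:cut}, after phase $i$ each component of alive nodes lies on one side, so its centers agree in the $i$th bit. Later phases only split components and discard centers. Since identifiers are distinct, each final component has at most one center. By~\eqref{eq:cover}, it has exactly one center $q$, and all of its nodes are within distance $h(q)$ of $q$ inside the component. Claim~\ref{cl:price} gives $h(q)\le2K$, so the diameter is at most $4K\le16b^2/\eps$.

\paragraph{Round Complexity} A step consists of two breadth-first searches with delayed starts, as in~\cite{MPX13}, and one convergecast. In the red search, each red center $q$ receives its own identifier at time $2K-h(q)\ge0$. Every alive node accepts the first identifier it receives, the largest one in case of a tie, and forwards only that one. The search ends at time $2K+1$.

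The identifier of $q$ cannot reach $v$ before time $2K-(h(q)-d(q,v))$. If $q$ owns $v$, then $q$ owns every node on a shortest path from $q$ to $v$, because a center beating $q$ at such a node would also beat it at $v$. So the identifier of $q$ is never blocked on this path, and $v$ accepts it at time exactly $2K-R(v)$, provided that $R(v)\ge-1$. Hence $v$ learns $R(v)$ or learns that $R(v)\le-2$. The blue search does the same for $B(v)$. As one of the two values is nonnegative, this is enough for $v$ to classify itself.

In the red search, each node that accepts an identifier from a neighbor takes one such neighbor as its parent. This gives disjoint trees of depth at most $2K+1$, and every contested node is in the tree rooted at its owner. A convergecast tells each red center how many contested nodes it owns. Messages carry only identifiers and counts, and prices are never sent.

A step thus takes $O(K)$ rounds. Part~2 can reuse the classification from the last step, in which nothing grew. The $b(K+1)$ steps take $O(bK^2)=O(b^5/\eps^2)$ rounds in all, and one more search tells every alive node the identifier of its center.
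\end{proof}

The main theorem now follows by the usual repetition~\cite{LS93}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $j=1,2,\dots$, apply Theorem~\ref{thm:carving} with $\eps=1/2$ to the subgraph induced by the uncolored nodes, and give color $j$ to the nodes that stay alive. At most $n/2^j$ nodes are uncolored after $j$ repetitions, so $\lfloor\log n\rfloor+1$ colors suffice. Every component of a color class has diameter at most $32b^2=O(\log^2 n)$. The total number of rounds is $O(b^5\log n)=O(\log^6 n)$.
\end{proof}

\subsection*{Remarks on the Construction}
\paragraph{Deleting Edges} The edge version of carving mentioned in~\cite{CG21} has the same proof. Let $m=|E|$, set isolated nodes aside, and count each contested node $v$ with multiplicity $\deg_G(v)$ in the growth rule. Then $2m\le2^{2b}$ takes the place of $n$ in Claims~\ref{cl:price} and~\ref{cl:dead}, and $K=\lfloor3b/\delta\rfloor$ suffices. The deleted nodes have total degree at most $2\eps m$. Running the algorithm with $\eps/2$, and removing the edges at these nodes instead of the nodes themselves, removes at most $\eps m$ edges.

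\paragraph{The Two Logarithms} One factor of $b$ in the diameter comes from dividing the allowed deletions among $b$ phases, which makes $\delta$ small. The other is the logarithm of the range of the prices. We do not know how to remove either factor without giving up the simplicity of the process.

\end{document}
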